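# Linear dressing and separation of characteristics: general solution of the deformed Pohlmeyer equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all local holomorphic solutions of Zenchuk's deformed Pohlmeyer system. A linear Riemann–Hilbert problem puts them in one-to-one correspondence with a linear space of power series, and it also solves the Goursat problem. We determine exactly which part of a solution is governed by the method of characteristics. Where the coupling field is invertible, a birational substitution splits the system into the ordinary Pohlmeyer equation and linear equations. Two reductions are integrated.

## 1 Introduction

This paper gives the general local solution of a system of nonlinear partial differential equations (PDEs) introduced by Zenchuk [1]. With $x=(x_1,x_2)$ and $t=(t_1,t_2)$, the system is

$$
w_{t_m}+w_{x_m}w+u_{x_m}p=0,\qquad p_{t_m}+p_{x_m}w+v_{x_m}p=0,\qquad m=1,2,\tag{1.1}
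$$

$$
\begin{aligned}
(u_{t_1}-wu_{x_1}-uv_{x_1})_{x_2}&=(u_{t_2}-wu_{x_2}-uv_{x_2})_{x_1},\\
(v_{t_1}-pu_{x_1}-vv_{x_1})_{x_2}&=(v_{t_2}-pu_{x_2}-vv_{x_2})_{x_1}.
\end{aligned}\tag{1.2}
$$

In [1] the variables $t_1,t_2$ are called $t,x_3$, and all fields are $Q\times Q$ matrices. We allow $w,u,p,v$ to have sizes $n\times n$, $n\times Q$, $Q\times n$, $Q\times Q$.

If $p=u=0$, the system falls into two parts. One is the Pohlmeyer equation [2], a form of the self-dual Yang–Mills equation, which is integrable by the inverse spectral transform:

$$
\Omega(v):=v_{t_1x_2}-v_{t_2x_1}+[v_{x_1},v_{x_2}]=0.\tag{1.3}
$$

The other is a pair of matrix Riemann equations, which is integrable by characteristics [3]:

$$
w_{t_m}+w_{x_m}w=0,\qquad m=1,2.\tag{1.4}
$$

The main result of [1] describes a family of solutions of (1.1), (1.2) implicitly, through an integral equation coupled nonlinearly to algebraic equations. The derivation assumes that $w$ is diagonalizable, and the family is not shown to contain every solution. The study of a second reduction is postponed there. Relations between (1.3) and (1.4) were developed in [4–6], but we know of no complete description of the solutions of the coupled system.

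We prove the following.

1. Every holomorphic solution germ is given by an explicit convergent series in free data, and these data are unique (Proposition 1). No implicit equation has to be solved, and nothing is assumed about the spectrum of $w$.
2. The Goursat problem has a unique solution, obtained by linear operations (Proposition 2).
3. The problem reduces to a $Q\times Q$ spectral problem and quadratures exactly where the observability matrix of $(w,p)$ has locally constant rank. The characteristics govern the unobservable part of $w$ (Proposition 3).
4. For $n=Q$ and $\det p\neq0$, the smooth solutions are parametrized by (1.3) and linear equations, and (1.2) is redundant (Proposition 4). The simplest case of the postponed reduction is then linear. The scalar (1+1)-dimensional system of [1] is integrated under this reduction (Proposition 5).

Several of our tools are classical. The Riemann–Hilbert method for (1.3) goes back to Ward [7] and Belavin and Zakharov [8]; see [9], and [10] for a recent account. The use of the spectral function at $t=0$ as data follows Takasaki [11]. Triangular jump matrices are the Atiyah–Ward ansatz [12, 13], whose noncommutative version is in [14]. The observability decomposition is Kalman's [15]. The new step is to recognize (1.1) as the condition that the spectral system of (1.3) has a prescribed solution linear in the spectral parameter. This turns the nonlinear coupling into a linear restriction on the data.

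Sec. 2 sets up the dressing method. Sec. 3 describes the solution space and the reductions. Sec. 4 contains conclusions and the questions left open.

## 2 Dressing method: a linear Riemann–Hilbert problem

### 2.1 Spectral system

Put $N=n+Q$ and

$$
W=\begin{pmatrix}w&u\\ p&v\end{pmatrix},\quad
E=\begin{pmatrix}I_n\\0\end{pmatrix},\quad
E'=\begin{pmatrix}0\\ I_Q\end{pmatrix},\quad
U=(\lambda-W)E=\begin{pmatrix}\lambda-w\\-p\end{pmatrix}.
$$

Introduce the operators

$$
D_m=\partial_{t_m}+\lambda\partial_{x_m},\qquad \nabla_m=D_m+W_{x_m}.
$$

Their commutator is $[\nabla_1,\nabla_2]=\Omega(W)$.

**Lemma 1.** *For $C^2$ fields, the system (1.1), (1.2) is equivalent to*

$$
\Omega(W)=0,\qquad \nabla_1U=\nabla_2U=0\quad\text{for all }\lambda.\tag{2.1}
$$

*Where $\operatorname{rank}p=Q$, equations (1.2) follow from (1.1).*

*Proof.* We have $\nabla_mU=-(W_{t_m}+W_{x_m}W)E$, so (1.1) says that $\nabla_mU=0$. Also

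$$
\Omega(W)=(W_{t_1}-WW_{x_1})_{x_2}-(W_{t_2}-WW_{x_2})_{x_1},
$$

so (1.2) says that $\Omega(W)E'=0$.

If (1.1) holds, then $\Omega(W)U=[\nabla_1,\nabla_2]U=0$ for all $\lambda$. Comparing powers of $\lambda$ gives $\Omega(W)E=0$ and $\Omega(W)E'p=0$. Both assertions follow. ∎

### 2.2 Dressing function and nonlinear PDEs

**Notation.** Let $\Gamma$ be the circle $|\lambda|=\rho$. Let $\mathcal H_+$ be the ring of functions holomorphic near the closed disc. Let $\mathcal H_-$ be the ring of functions holomorphic near $\{|\lambda|\ge\rho\}\cup\{\infty\}$. For a Laurent series $f=\sum f_k\lambda^k$ on $\Gamma$, write

$$
[f]_+=\sum_{k\ge0}f_k\lambda^k,\quad [f]_-=f-[f]_+,\quad
\langle f\rangle=\frac1{2\pi i}\oint_\Gamma f\,d\lambda,\quad
\|f\|_\Gamma=\sum|f_k|\rho^k,
$$

where $|\cdot|$ is the operator norm.

**Riemann–Hilbert problem.** Let $G(\lambda,y)$, $y=(y_1,y_2)$, be an $N\times N$ matrix function holomorphic near $\Gamma\times\{0\}$. We seek

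$$
G(\lambda,x-\lambda t)=\psi_+^{-1}\psi_-,\qquad \psi_\pm\in GL_N(\mathcal H_\pm),\qquad \psi_-(\infty)=I.\tag{2.2}
$$

By Liouville's theorem there is at most one solution.

Suppose first that $G(\lambda,x-\lambda t)=I-Z$ with $\|Z\|_\Gamma<1/2$. Then (2.2) is solved by

$$
\psi_+=I+[\psi_+Z]_+,\qquad \psi_-=I-[\psi_+Z]_-.\tag{2.3}
$$

Indeed, the first equation is linear and its Neumann series converges. Both factors differ from $I$ by less than $1$ in norm, so they are invertible. The relation $\psi_+G=\psi_-$ continues them across $\Gamma$.

If (2.2) is solvable at $x=t=0$, multiplication of $G$ by the two factors at that point reduces the problem to the case just treated. Hence (2.2) is solvable near the origin, and $\psi_\pm$ are holomorphic in $(x,t)$.

We call $G$ *admissible* if (2.2) is solvable at the origin and

$$
\lambda\,G(\lambda,y)E\ \text{ extends holomorphically to a neighbourhood of }\{|\lambda|\le\rho\}\times\{0\}.\tag{2.4}
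$$

**Lemma 2.** *Let $G$ be admissible, and define $W$ by $\psi_-=I-W/\lambda+O(\lambda^{-2})$. Then $W$ solves (1.1), (1.2). Moreover $\nabla_m\psi_\pm=0$ and $\lambda\psi_-E=U$.*

*Proof.* Since $D_m$ annihilates $G(\lambda,x-\lambda t)$, we have $(D_m\psi_+)\psi_+^{-1}=(D_m\psi_-)\psi_-^{-1}$. This function is entire and tends to $-W_{x_m}$ at infinity, so it equals $-W_{x_m}$. Thus $\nabla_m\psi_\pm=0$, and therefore $\Omega(W)=0$.

By (2.4), $\lambda\psi_-E=\psi_+\,\lambda GE$ is entire. At infinity it is $U+O(\lambda^{-1})$, so it equals $U$. Hence $\nabla_mU=0$, and Lemma 1 applies. ∎

We say that $G$ *generates* $W$.

## 3 Explicit description of solutions to nonlinear PDEs

### 3.1 General solution

Put $\mu=1/\lambda$. Let $\widetilde{\mathcal D}$ be the linear space of convergent power series with $N\times N$ coefficients

$$
Z(\lambda,y)=\sum_{k\ge1}\sum_{\alpha}Z_{k\alpha}\,\mu^ky^\alpha,\qquad Z_{k\alpha}E=0\ \text{ for }k\ge2.\tag{3.1}
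$$

Let $\mathcal D\subset\widetilde{\mathcal D}$ be the subspace in which only terms with $|\alpha|\ge k-1$ occur. Thus the first $n$ columns of $Z$ contain free functions of two variables, and the last $Q$ columns contain free series in three variables.

Set $\|Z\|=\sum|Z_{k\alpha}|\rho^{-k}\varepsilon^{|\alpha|}$. For small fixed $\varepsilon$ and all large $\rho$ we have $\|Z\|<1/2$, because every term contains $\mu$. In the domain

$$
|x_m|+\rho|t_m|<\varepsilon,\qquad m=1,2,\tag{3.2}
$$

we have $\|Z(\lambda,x-\lambda t)\|_\Gamma\le\|Z\|$. So $G=I-Z$ is admissible, and by (2.3) it generates the solution

$$
W=\langle Z\rangle+\big\langle[Z]_+Z\big\rangle+\big\langle[[Z]_+Z]_+Z\big\rangle+\cdots,\qquad Z=Z(\lambda,x-\lambda t).\tag{3.3}
$$

The germ $W$ does not depend on the large radius $\rho$. Indeed, for small $(x,t)$ the matrix $G$ is holomorphic and invertible between any two such circles, so the factors continue from one circle to the other.

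At $t=0$ the factorization is $\psi_+=I$, $\psi_-=G(\lambda,x)$. In particular, $W(y,0)$ is the coefficient of $\mu$ in $Z$.

**Proposition 1.** *Formula (3.3) is a bijection from the linear space $\mathcal D$ onto the set of all germs at the origin of holomorphic solutions of (1.1), (1.2). The series converges in the domain (3.2) whenever $\|Z\|<1/2$.*

*Proof.* Convergence was shown above.

*Step 1: every solution comes from $\widetilde{\mathcal D}$.* Let $W$ be a solution. By Lemma 1 the linear system

$$
(\partial_{x_m}+\mu\partial_{t_m}+\mu W_{x_m})\psi_-=0,\quad m=1,2,\qquad \psi_-|_{x=0}=I-\mu W(0,t)\tag{3.4}
$$

is compatible. It is integrated along the planes $t-\mu x=\mathrm{const}$, which are transversal to $x=0$. So it has a unique solution, holomorphic in $(\mu,x,t)$ near zero.

Expansion in $\mu$ gives $\psi_-=I-\mu W+O(\mu^2)$. The matrix $\mu U$ solves the same equations and has the same initial value as $\psi_-E$, so $\psi_-E=\mu U$. Hence

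$$
G(\lambda,y):=\psi_-(\lambda;y,0)=I-Z,\qquad Z\in\widetilde{\mathcal D}.\tag{3.5}
$$

Fix a large $\rho$, and solve $\nabla_m\psi_+=0$ with $\psi_+|_{t=0}=I$. For small $(x,t)$ the solution is holomorphic and invertible in $|\lambda|\le2\rho$. The product $\psi_+^{-1}\psi_-$ is annihilated by $D_1$ and $D_2$, and it equals $G(\lambda,x)$ at $t=0$. It therefore equals $G(\lambda,x-\lambda t)$. Thus $G$ generates $W$.

*Step 2: normalization.* Let $\Pi$ be the projection that keeps the monomials $\mu^ky^\alpha$ with $k\ge|\alpha|+2$. It does not increase the norm, and $\mathcal D=\{Z\in\widetilde{\mathcal D}:\Pi Z=0\}$.

Take an $N\times Q$ series $\gamma$ with $\Pi\gamma=\gamma$, and put

$$
g=I+\gamma E'^{\,T},\qquad I-\widehat Z=(I-Z)g.
$$

Then $\widehat ZE=ZE$ and $\widehat ZE'=ZE'-\gamma+Z\gamma$. So $\widehat Z\in\widetilde{\mathcal D}$, and $\widehat Z\in\mathcal D$ if and only if

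$$
\gamma=\Pi(ZE')+\Pi(Z\gamma).\tag{3.6}
$$

Since $\|Z\|<1/2$, this equation has a unique solution of finite norm, and $\|\gamma\|<1$.

A series with $\Pi\gamma=\gamma$ has the form $\mu^2\widehat\gamma(\mu,\mu y)$, with $\widehat\gamma$ convergent. Consequently

$$
g(\lambda,x-\lambda t)=I+\mu^2\,\widehat\gamma(\mu,\mu x-t)E'^{\,T}.\tag{3.7}
$$

In the domain (3.2) this matrix belongs to $GL_N(\mathcal H_-)$ and is $I+O(\mu^2)$. The pair $(\psi_+,\psi_-g)$ factorizes $I-\widehat Z$ and gives the same $W$. This proves surjectivity.

*Step 3: uniqueness.* Let $Z,\widehat Z\in\mathcal D$ generate the same $W$, and put $g=\psi_-^{-1}\widehat\psi_-$. By Lemma 2,

$$
(\partial_{x_m}+\mu\partial_{t_m})g=0,\qquad gE=E,\qquad g=I+O(\mu^2).
$$

So $g$ has the form (3.7). At $t=0$ we obtain $I-\widehat Z=(I-Z)g$, and hence (3.6) holds. As $\Pi Z=0$, this equation reads $\gamma=\Pi(Z\gamma)$. Therefore $\gamma=0$ and $\widehat Z=Z$. ∎

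**Goursat problem.** The dressing function can be computed from the values of the fields on the characteristic hyperplanes

$$
\Sigma_1=\{x_2=0\},\qquad \Sigma_2=\{t_1=0\}.
$$

Equations (1.1) with index $m$ involve only derivatives tangent to $\Sigma_m$. Given $W$ on these hyperplanes, define $\theta_m$ on $\Sigma_m$ by

$$
(\partial_{x_m}+\mu\partial_{t_m}+\mu W_{x_m})\theta_m=0,\qquad
\theta_1|_{x_1=0}=I-\mu W,\qquad \theta_2|_{x_2=0}=\theta_1|_{t_1=0}.\tag{3.8}
$$

These are linear ordinary differential equations along straight lines.

**Proposition 2.** *Let holomorphic germs of $W$ be prescribed on $\Sigma_1$ and $\Sigma_2$. Suppose that they agree on $\Sigma_1\cap\Sigma_2$, and that (1.1) with index $m$ holds on $\Sigma_m$. Then exactly one holomorphic solution germ of (1.1), (1.2) takes these values. It is given by (3.3) with $I-Z(\lambda,y)=\theta_2|_{t_2=0,\,x=y}$.*

*Proof.* As in Step 1, $\theta_m=I-\mu W+O(\mu^2)$ and $\theta_mE=\mu U$. Hence $Z\in\widetilde{\mathcal D}$. Put $G=I-Z$.

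On $\Sigma_m$ solve $\nabla_m\chi_m=0$ with $\chi_m|_{t_m=0}=I$. Near the origin $\chi_m\in GL_N(\mathcal H_+)$, and $D_m(\chi_m^{-1}\theta_m)=0$. On $\Sigma_2$ this gives

$$
\theta_2(x_1,x_2,t_2)=\chi_2(x_1,x_2,t_2)\,G(\lambda,x_1,x_2-\lambda t_2).
$$

On $\Sigma_1$, using the last condition in (3.8), it gives

$$
\theta_1(x_1,t_1,t_2)=\chi_1(x_1,t_1,t_2)\,\chi_2(x_1-\lambda t_1,0,t_2)\,G(\lambda,x_1-\lambda t_1,-\lambda t_2).
$$

Both relations are factorizations (2.2). So $\psi_-=\theta_m$ on $\Sigma_m$, and the solution generated by $G$ takes the prescribed values.

Conversely, for any solution with these values, the function (3.4) restricts to $\theta_m$ on $\Sigma_m$. The matrix (3.5) is then this same $G$, which proves uniqueness. ∎

### 3.2 Separation of characteristics

We now determine how the two methods of integration combine. Consider the *unobservable subspace* of the pair $(w,p)$,

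$$
\mathcal N=\bigcap_{j=0}^{n-1}\ker(pw^j)\subset\mathbb C^n.
$$

It is the kernel of the observability matrix, whose block rows are $p,pw,\dots,pw^{n-1}$. Equivalently, it is the largest $w$-invariant subspace of $\ker p$.

Consider also admissible dressing functions of block triangular form,

$$
G=\begin{pmatrix}\lambda^{-1}A&B\\0&C\end{pmatrix}.\tag{3.9}
$$

By (2.4), the $n\times n$ matrix $A$ is holomorphic in the disc. Both $A$ and $C$ are invertible on $\Gamma$. Below, $A,B,C$ are evaluated at $(\lambda,x-\lambda t)$.

**Proposition 3.**

1. *A holomorphic solution germ is generated by a matrix (3.9) if and only if $\dim\mathcal N$ is constant near the origin. In particular, every holomorphic solution has this form near each point outside a proper analytic subset.*

2. *In that case $d=\dim\mathcal N$ is the number of zeros of $\det A$ in the disc. The eigenvalues of $w|_{\mathcal N}$, with multiplicities, are the roots in the disc of*
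$$
\det A(\lambda,x-\lambda t)=0.\tag{3.10}
$$

3. *The space $\mathcal P=\{\varphi\in\mathcal H_-^Q:C\varphi\in\mathcal H_+^Q\}$ has dimension $N-d$. Let the columns of $\Phi=\Phi_0+\Phi_1/\lambda+\cdots$ be a basis of $\mathcal P$. Let the columns of $H$ represent a basis of the $d$-dimensional space $\mathcal H_+^n/A\mathcal H_+^n$. Then*
$$
W=M_1M_0^{-1},\qquad
M_k=\begin{pmatrix}\langle\lambda^kA^{-1}H\rangle&\langle\lambda^kA^{-1}B\Phi\rangle\\0&-\Phi_k\end{pmatrix}.\tag{3.11}
$$

*Proof.* Assume first that $W$ is generated by (3.9), and let $d$ be the number of zeros of $\det A$ in the disc. By Rouché's theorem, $d$ is constant near the origin.

*The formula.* Put $\mathcal S=\{\xi\in\mathcal H_-^N:G\xi\in\mathcal H_+^N\}$. By (2.2) and Liouville's theorem, $\mathcal S=\psi_-^{-1}\mathbb C^N$. So, writing $\xi=\xi_0+\xi_1/\lambda+\cdots$, the map $\xi\mapsto\xi_0$ is an isomorphism of $\mathcal S$ onto $\mathbb C^N$, and

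$$
\xi_1=W\xi_0.\tag{3.12}
$$

Write $\xi=\binom{\lambda f}{\varphi}$ with $f\in\lambda^{-1}\mathcal H_-^n$. Then $\xi\in\mathcal S$ means that $\varphi\in\mathcal P$ and $Af+B\varphi\in\mathcal H_+^n$. For each $\varphi\in\mathcal P$ the second condition has the solution $f=-[A^{-1}B\varphi]_-$. Thus $\mathcal S$ projects onto $\mathcal P$, with kernel isomorphic to

$$
\mathcal K=\{f\in\lambda^{-1}\mathcal H_-^n:Af\in\mathcal H_+^n\}.
$$

The map $h\mapsto[A^{-1}h]_-$ identifies $\mathcal H_+^n/A\mathcal H_+^n$ with $\mathcal K$. The ring $\mathcal H_+$ is a principal ideal domain. By the Smith normal form of $A$, this quotient has dimension $d$, and multiplication by $\lambda$ on it has the zeros of $\det A$ as its eigenvalues.

Hence $\dim\mathcal P=N-d$, and the columns of

$$
\begin{pmatrix}\lambda[A^{-1}H]_-&\lambda[A^{-1}B\Phi]_-\\0&-\Phi\end{pmatrix}
$$

form a basis of $\mathcal S$. The first two coefficients of this matrix at infinity are $M_0$ and $M_1$. So $M_0$ is invertible, and (3.12) gives (3.11).

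*The unobservable subspace.* Since $\lambda\psi_-E=U$, a vector $f\in\lambda^{-1}\mathcal H_-^n$ lies in $\mathcal K$ if and only if $Uf$ is constant. As $f(\infty)=0$, this means that $(\lambda-w)f=e$ is constant and $pf=0$. Equivalently,

$$
f=(\lambda-w)^{-1}e=\sum_{j\ge0}w^je\,\lambda^{-j-1},\qquad e\in\mathcal N.
$$

Every $e\in\mathcal N$ occurs. Indeed, for large $\lambda$ this $f$ satisfies $\lambda Ef=\psi_-^{-1}Ee$, and the right side belongs to $\mathcal H_-^N$.

Thus $\mathcal N\cong\mathcal K$. Under this isomorphism $w$ becomes $f\mapsto[\lambda f]_-$, which is multiplication by $\lambda$ on $\mathcal H_+^n/A\mathcal H_+^n$. This proves items 2 and 3, and the necessity in item 1.

*Sufficiency in item 1.* Let $\dim\mathcal N=d$ near the origin, and take $G$ from (3.5). Then $\lambda GE=U|_{t=0,\,x=y}$. Choose a holomorphic invertible matrix $P(y)$ whose first $d$ columns span $\mathcal N$ at $(y,0)$. At this point

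$$
P^{-1}wP=\begin{pmatrix}w_1&w_2\\0&w_3\end{pmatrix},\qquad pP=(0\ \ p_3),
$$

and the pair $(w_3,p_3)$ has trivial unobservable subspace. It follows that $\lambda GE=FA$, where

$$
F=\begin{pmatrix}P&0\\0&I_Q\end{pmatrix}\begin{pmatrix}I_d&-w_2\\0&\lambda-w_3\\0&-p_3\end{pmatrix},\qquad
A=\begin{pmatrix}\lambda-w_1&0\\0&I_{n-d}\end{pmatrix}P^{-1}.
$$

No eigenvector of $w_3$ lies in $\ker p_3$. So the polynomial matrix $F(\lambda,0)$ has rank $n$ for every $\lambda\in\mathbb C$. By its Smith normal form, there is an $N\times Q$ polynomial matrix $F'(\lambda)$ such that $(F(\lambda,0)\ \ F'(\lambda))$ has constant nonzero determinant.

For small $y$, the matrix $L=(F(\lambda,y)\ \ F'(\lambda))$ belongs to $GL_N(\mathcal H_+)$. Since $\lambda L^{-1}GE=EA$, the matrix $L^{-1}G$ has the form (3.9). Its factors are $\psi_+L$ and $\psi_-$, so it generates the same $W$.

Finally, on a connected domain the observability matrix has maximal rank outside a proper analytic subset, and the system is invariant under translations. ∎

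The three blocks of (3.9) correspond to three methods of integration. The block $A$ gives the equation (3.10) of the method of characteristics, each root being constant on its plane $x-\lambda t=\mathrm{const}$. The block $C$ gives a linear spectral problem of size $Q$. The coupling $B$ enters only through quadratures. To evaluate (3.11) one does not need the roots of (3.10).

The rank condition can fail. For $n=Q=1$, the solution $w=u=v=0$, $p=x_1$ has no triangular dressing function at the origin. It is still covered by Proposition 1, with $Z=\mu y_1E'E^T$.

### 3.3 Invertible coupling field

From now on $n=Q$, as in [1]. Take $A=I$ and $C=\lambda c_+^{-1}c_-$, where $c_\pm\in GL_Q(\mathcal H_\pm)$ and $c_-=I-K/\lambda+\cdots$. Then $\Phi=c_-^{-1}(\lambda^{-1}I\ \ I)$. With $q_k=-\langle\lambda^{k-1}Bc_-^{-1}\rangle$, formula (3.11) becomes

$$
p=q_0^{-1},\qquad w=q_1q_0^{-1},\qquad u=q_2-q_1q_0^{-1}q_1,\qquad v=K-q_0^{-1}q_1.\tag{3.13}
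$$

Regarded as a change of dependent variables, (3.13) is invertible wherever $\det p\ne0$:

$$
q_0=p^{-1},\qquad q_1=wp^{-1},\qquad q_2=u+w^2p^{-1},\qquad K=v+pwp^{-1}.\tag{3.14}
$$

It can therefore be applied without any analyticity.

**Proposition 4.** *Let the fields be smooth, with $\det p\neq0$.*

1. *The whole system (1.1), (1.2) is equivalent to*
$$
q_{k,t_m}+q_{k+1,x_m}=q_kK_{x_m},\qquad k=0,1,\quad m=1,2.\tag{3.15}
$$

2. *Equations (3.15) imply the Pohlmeyer equation $\Omega(K)=0$ and the linear equation*
$$
\mathcal Lq_0:=(q_{0,t_1}-q_0K_{x_1})_{x_2}-(q_{0,t_2}-q_0K_{x_2})_{x_1}=0.\tag{3.16}
$$

3. *Conversely, let $\Omega(K)=0$, $\mathcal Lq_0=0$ and $\det q_0\neq0$ on a coordinate box. Then (3.15) determines $q_1$, and then $q_2$, by quadratures, each up to an additive function of $t$.*

*For $Q=1$ the equation $\Omega(K)=0$ is linear. So the scalar system with $p\neq0$ is solved by two successive linear equations.*

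*Proof.* Fix $m$ and omit it. Let $e_k=q_{k,t}+q_{k+1,x}-q_kK_x$. From (3.14),

$$
q_0K_x=q_0v_x+q_0p_xwq_0+w_xq_0-wq_0p_xq_0,\qquad q_{1,x}=w_xq_0-wq_0p_xq_0.
$$

Using these, together with $q_1=wq_0$ and $q_2=u+wq_1$, we get

$$
e_0=-q_0(p_t+p_xw+v_xp)q_0,\qquad e_1=(w_t+w_xw+u_xp)q_0+we_0.\tag{3.17}
$$

So (3.15) is equivalent to (1.1). By Lemma 1, equations (1.2) follow from (1.1). This proves item 1.

For fixed $k$, the two equations (3.15) prescribe the $x$-gradient of $q_{k+1}$. Their compatibility condition is $\mathcal Lq_k=0$. Suppose that they hold for $k=0$. Substitute $q_{1,x_m}=q_0K_{x_m}-q_{0,t_m}$ into

$$
\mathcal Lq_1=q_{1,x_2t_1}-q_{1,x_1t_2}-q_{1,x_2}K_{x_1}+q_{1,x_1}K_{x_2}.
$$

All derivatives of $q_0$ cancel, and we are left with $\mathcal Lq_1=q_0\,\Omega(K)$. Items 2 and 3 follow. ∎

For example, take $K=0$, $q_0=I$, $q_1=w(t)$ and $q_2=-x_1w_{t_1}-x_2w_{t_2}$, where $w(t)$ is an arbitrary matrix function. This gives coupled solutions in which $w$ has any Jordan type.

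**Reductions.** The second reduction of [1], in its simplest case $k_0=1$, sets the auxiliary field $w^{(21;10)}=pw+vp$ to zero. Where $p$ is invertible, this is the condition $K=0$. Equations (3.15) then have constant coefficients:

$$
q_{k,t_m}+q_{k+1,x_m}=0.\tag{3.18}
$$

All these solutions are therefore obtained from the wave equation $q_{0,t_1x_2}=q_{0,t_2x_1}$. In Yang–Mills terms they are the first Atiyah–Ward ansatz with matrix entries [12–14].

Equations (3.18) are also the moment equations of free transport. Let $f(\lambda,y)$ be a smooth positive definite matrix function on $\mathbb R^3$. Suppose that it decreases rapidly in $\lambda$, with all its derivatives, uniformly in $y$. Then

$$
q_k=\int_{\mathbb R}\lambda^kf(\lambda,x-\lambda t)\,d\lambda
$$

satisfy (3.18) with $q_0>0$. So (3.13) gives a smooth solution on all of $\mathbb R^4$.

These global solutions approximate breaking waves. Let $Q=1$, let $w_0(y)$ be real and bounded with all its derivatives, and take

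$$
f=\delta^{-2}\exp\!\big(-(\lambda-w_0(y))^2/\delta^2\big).
$$

For $|t|\sup|\nabla w_0|<1$, the function $\sigma=\lambda-w_0(x-\lambda t)$ has a $\lambda$-derivative bounded above and below by positive constants. Its zero $\widehat w$ is the solution of (1.4) with initial value $w_0$.

Change the integration variable to $\sigma$. Then $q_0$ is of exact order $\delta^{-1}$. Under the probability measure $q_0^{-1}f\,d\lambda$, the mean of $\lambda$ is $\widehat w+O(\delta)$ and its variance is $O(\delta^2)$. By (3.13), $w$ is this mean and $u$ is $q_0$ times this variance. Hence

$$
(w,p,u,v)=(\widehat w,0,0,-\widehat w)+O(\delta)
$$

at each such point. The limit may break at larger $|t|$, while every solution with $\delta>0$ is globally smooth.

We turn to the scalar (1+1)-dimensional system of [1], in which $x=x_1$ and $t=t_1$:

$$
\begin{aligned}
&w_t+ww_x+pu_x=0, && p_t+wp_x+pv_x=0,\\
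&u_t-wu_x-uv_x=0, && v_t-pu_x-vv_x=0.
\end{aligned}\tag{3.19}
$$

For $p\neq0$, the reduction $K=0$ is now $w+v=0$.

**Proposition 5.**

1. *The quantities $a=w^2+up$ and $c=p(w+v)$ are constant along the curves $dx/dt=w$. In particular, the condition $c=0$ is preserved.*

2. *Locally, the smooth solutions with $w+v=0$ and $up\neq0$ are exactly the following. Choose a function $a(\xi)$ and a solution $T(\xi,\eta)$ of the linear equation*
$$
T_{\xi\xi}=a(\xi)T_{\eta\eta},\qquad T_\eta\neq0,\qquad T_\xi^2\neq aT_\eta^2.
$$
*Define $X$ by $dX=-aT_\eta\,d\xi-T_\xi\,d\eta$, and put*
$$
x=X,\quad t=T,\quad u=-\frac1{T_\eta},\quad w=-v=-\frac{T_\xi}{T_\eta},\quad p=\frac{T_\xi^2-aT_\eta^2}{T_\eta}.\tag{3.20}
$$

3. *Without the reduction, every conserved density $h(w,p,u,v)$ of (3.19) is locally an affine function of $w+v$.*

*Proof.* The first two equations of (3.19) give

$$
a_t+wa_x=p(u_t-wu_x-uv_x),\qquad c_t+wc_x=p(v_t-pu_x-vv_x).
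$$

This proves item 1.

Let $w+v=0$ and $p\neq0$. The fourth equation of (3.19) then repeats the first. By (3.17), the first two are (3.18), with $q_2=aq_0$. The third is equivalent to $a_t+wa_x=0$.

Introduce potentials by

$$
d\xi=q_0\,dx-q_1\,dt,\qquad d\eta=q_1\,dx-q_2\,dt.
$$

Since $\xi_x\neq0$ and $\xi_t+w\xi_x=0$, the third equation says that $a=a(\xi)$. The system is thus equivalent to

$$
\xi_t+\eta_x=0,\qquad \eta_t+a(\xi)\xi_x=0,\qquad \xi_x\neq0.
$$

The Jacobian of $(\xi,\eta)$ with respect to $(x,t)$ is $q_1^2-q_0q_2=-u/p$. When it is nonzero, the classical hodograph transformation $x=X(\xi,\eta)$, $t=T(\xi,\eta)$ turns these equations into

$$
X_\eta=-T_\xi,\qquad X_\xi=-aT_\eta.
$$

The Jacobian of $(X,T)$ is $J=T_\xi^2-aT_\eta^2$. We have $q_0=T_\eta/J$, $q_1=-T_\xi/J$ and $q_2=aq_0$, so (3.13) gives (3.20). Each step is reversible, which proves item 2.

For item 3, the identity $h_t+j_x=0$ on all solutions means that

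$$
j_w=wh_w,\qquad j_p=wh_p,\qquad j_u=ph_w-wh_u-ph_v,\qquad j_v=ph_p-uh_u-vh_v.
$$

Equality of the mixed derivatives in $w,p$ gives $h_p=0$, and so $j_p=0$. Then $j_{up}=0$ gives $h_w=h_v$. Thus $h=h(K,u)$ with $K=w+v$.

The mixed derivatives in $w,u$ give $h_u+2wh_{Ku}=0$. As $w$ varies independently of $K$ and $u$, we get $h_u=0$. The mixed derivatives in $w,v$ give $Kh_{KK}=0$, so $h$ is affine in $K$. ∎

The matrix Riemann equation, and the systems integrable by the generalized hodograph method [16], have infinitely many conserved densities depending on the fields alone. By item 3, no change of dependent variables takes (3.19) to either class. This proves, in that precise sense, a distinction drawn in [1] from the multiplicities of the characteristic speeds.

## 4 Conclusions

The deformed Pohlmeyer system is the $GL(n+Q)$ Pohlmeyer equation together with the requirement that $(\lambda-W)E$ solve its spectral system. On the dressing function this requirement is linear. It leads to the explicit formula (3.3), which contains each holomorphic solution germ exactly once.

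The method of characteristics acts on the unobservable subspace of $(w,p)$. When $p$ is invertible that subspace is zero, and the system consists of an ordinary Pohlmeyer field and linear fields coupled to it.

Propositions 1–3 are local and concern holomorphic solutions. For smooth solutions our description is complete only where $p$ is invertible. We have not integrated (3.19) when $w+v\neq0$, or its matrix version, and we have not treated the second reduction of [1] for $k_0>1$.
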